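\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vm}{\mathcal{V}_{\min}}
\newcommand{\Pm}{\Phi_{\min}}

\title{Formation of permanent domain walls and strings\\ without a saddle point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two scalar fields whose potential has a single minimum are studied in (3+1) de Sitter space-time. We prove a criterion on the initial data, with no symmetry or smallness assumption, under which domain walls and strings form and never disappear. It covers the initial configurations simulated earlier in (2+1) dimensions. It also shows that the saddle point and the local maximum assumed so far are unnecessary: both kinds of solitons form for a potential whose only critical point is the vacuum. The same potential has a linearly stable static wall in flat space.
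\end{abstract}

\section{Introduction}

A potential with a single vacuum can support domain walls, and these walls can end on strings \cite{VE,BT}. No topological charge protects such solitons, because the fields may slip over the hill that they encircle. Whether they form and survive is therefore a dynamical question.

For potentials with a local maximum and a saddle point, their formation was found numerically in (1+1) dimensions by Gani, Kirillov and Rubin \cite{GKR} and in (2+1) dimensions by Kirillov and Murygin \cite{KM}. In \cite{KMN1} both critical points are said to be necessary for a string with a ridge, that is, with an attached wall. The (3+1) simulations of \cite{KMN2} assume both as well, and show that walls can rupture. Earlier studies of defects in de Sitter space \cite{BV,DGR} and of topological inflation \cite{TI} rely on degenerate vacua.

In this paper we replace the numerical evidence by proofs in (3+1) space-time and remove the assumption on critical points. Theorem~\ref{T1} shows that, during inflation, an energy barrier inside one horizon does the work of a topological charge. Theorem~\ref{T2} applies it to the potential and initial data of \cite{KM}, and to a potential with neither a saddle nor a peak.

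\section{Model in (3+1) space-time}

Let $\Phi=(\varphi,\chi)$ be two real fields with the Lagrangian $\frac12g^{\mu\nu}\partial_\mu\Phi\cdot\partial_\nu\Phi-\V(\Phi)$ on a fixed flat FRW background. As in \cite{KM}, the Hubble parameter $H$ is constant and serves as the unit, so
\begin{equation}\label{motion}
\Phi_{tt}+3\Phi_t-e^{-2t}\Delta\Phi=-\nabla\V(\Phi).
\end{equation}
This is the Euler--Lagrange equation, in the form used in \cite{KMN2}. The equations printed in \cite{KM} omit the factor $e^{-2t}$ and have the opposite sign of friction. Our formation results concern \eqref{motion}.

We assume that $\V$ is smooth and non-negative, tends to infinity with $|\Phi|$, satisfies $|\nabla^2\V|\le C(1+|\Phi|^2)$, and attains its least value $\Vm$ at one point $\Pm$ only. By the standard energy argument for cubic wave equations \cite{Jorgens}, smooth data give a unique global smooth solution. It has finite propagation speed and depends continuously on the data.

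The first potential of \cite{KM}, with the parameters used there, is
\begin{equation}\label{gauss}
\V_0=0.005(\varphi^2+\chi^2)+2G,\qquad G=e^{-(\varphi+5)^2-\chi^2}.
\end{equation}
We also consider its deformation by a ridge of width $w>0$,
\begin{equation}\label{ridge}
\V_w=\V_0+h(\varphi)\,\eta(\chi/w).
\end{equation}
Here $\eta$ is smooth, even, supported in $[-1,1]$ and non-increasing on $[0,1]$, with $\eta(0)=1$. The function $h$ is smooth and non-increasing, vanishes for $\varphi\ge-4$, is constant for $\varphi\le-9$, and has $h'\le-2$ on $[-8,-5]$.

The second potential of \cite{KM} is the tilted Mexican hat
\begin{equation}\label{hat}
\V=\lambda\Bigl(|\Phi|^2-\frac{g^2}{2}\Bigr)^2+\Lambda^4\Bigl(1-\frac{\varphi}{n(|\Phi|)}\Bigr),
\end{equation}
with $n(s)=s$. To remove the discontinuity at the origin, we take any smooth positive $n(s)\ge s$ that is constant near $0$ and equals $s$ for $s\ge g/4$.

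The initial conditions of \cite{KM}, reading $\cosh^{-1}$ there as $1/\cosh$, are
\begin{equation}\label{data}
\Phi(0,x)=(\varphi_1,0)+\frac{\mathcal R_0}{\cosh(1/r)}(\cos\theta,\sin\theta),\qquad \Phi_t(0,x)=0,
\end{equation}
where $r,\theta$ are polar coordinates in the $x_1x_2$-plane.

We measure the energy density by averaging over the horizon of each comoving point $x$. Put $U(t,y)=\Phi(t,x+e^{-t}y)$ for $|y|\le1$, and let $\langle\cdot\rangle$ be the average over this unit ball. Define
\begin{equation}\label{energy}
m(t,x)=\langle U\rangle,\qquad
E(t,x)=\Bigl\langle\tfrac12|U_t|^2+\tfrac12\bigl(|\nabla U|^2-|y\cdot\nabla U|^2\bigr)+\V(U)\Bigr\rangle .
\end{equation}
Since $\Phi_t=U_t+y\cdot\nabla U$, data at rest have $E(0,x)=\langle\frac12|\nabla U|^2+\V(U)\rangle$. The quantity $E$ is the Killing energy of the static patch per unit volume. It is also the analogue of the Lyapunov functional used for blow-up of wave equations \cite{MZ}. We compare it with the Moreau envelope \cite{Moreau}
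\begin{equation}\label{envelope}
\V_*(z)=\min_{v\in\mathbb R^2}\bigl[\V(v)+2|v-z|^2\bigr].
\end{equation}
This function is continuous, tends to infinity with $|z|$, and exceeds $\Vm$ except at $\Pm$.

\begin{lemma}\label{L1}
For every $x$, the energy $E(t,x)$ is non-increasing in $t$, and $E(t,x)\ge\V_*(m(t,x))$.
\end{lemma}

\begin{proof}
With $A=I-y\otimes y$, equation \eqref{motion} becomes
\begin{equation}\label{static}
U_{tt}+2y\cdot\nabla U_t+3U_t-\operatorname{div}(A\nabla U)+\nabla\V(U)=0.
\end{equation}
Multiply by $U_t$ and average. Since $Ay=0$ on $|y|=1$, we get
\[
\partial_tE=-\bigl\langle\operatorname{div}(y|U_t|^2)\bigr\rangle=-\frac{3}{4\pi}\int_{|y|=1}|U_t|^2\le0 .
\]

The operator $-\operatorname{div}(A\nabla)=-\Delta+(y\cdot\nabla)^2+3y\cdot\nabla$ is symmetric on polynomials in $L^2$ of the ball. It multiplies a homogeneous polynomial of degree $k$ by $k(k+3)$, up to terms of lower degree. So the orthogonal polynomials of degree $k$ are eigenfunctions with eigenvalue $k(k+3)$. Polynomials are dense in $H^1$, hence
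\begin{equation}\label{poincare}
\bigl\langle|\nabla U|^2-|y\cdot\nabla U|^2\bigr\rangle\ge4\bigl\langle|U-m|^2\bigr\rangle .
\end{equation}
Therefore $E\ge\langle2|U-m|^2+\V(U)\rangle\ge\V_*(m)$.
\end{proof}

Thus the limit $E_\infty(x)=\lim_{t\to\infty}E(t,x)$ exists. A permanent defect sits at $x$ when $E_\infty(x)>\Vm$.

\begin{lemma}\label{L2}
For almost every $x$, the number $E_\infty(x)$ is a critical value of $\V$.
\end{lemma}

\begin{proof}
The usual density $\mathcal T=\frac12|\Phi_t|^2+\frac12e^{-2t}|\nabla\Phi|^2+\V$ obeys
\[
\partial_t\mathcal T-e^{-2t}\operatorname{div}(\Phi_t\cdot\nabla\Phi)=-3|\Phi_t|^2-e^{-2t}|\nabla\Phi|^2 .
\]
Integrate over $|x|\le R+e^{-t}$, $t\ge0$. The lateral boundary is null and energy only leaves through it, so the right side is integrable there. This region contains the horizons of all points with $|x|\le R$. By Fubini's theorem, for almost every $x$,
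\[
\int_0^\infty\bigl\langle|U_t|^2+|\nabla U|^2\bigr\rangle\,dt<\infty .
\]
Fix such an $x$. By Lemma~\ref{L1}, $m$ is bounded, so $m(t_k,x)\to z$ for some $t_k\to\infty$. Then $U(t_k+\cdot,\cdot)\to z$ in $H^1$ of $(0,1)\times\{|y|<1\}$, and hence in $L^4$. The weak limit of \eqref{static} gives $\nabla\V(z)=0$. The limit of $\int_0^1E(t_k+t,x)\,dt$ gives $E_\infty(x)=\V(z)$.
\end{proof}

\section{Results}

We begin with the general criterion. For a ray $\ell$ in the field plane that misses $\Pm$, put $E_\ell=\min_\ell\V_*$, so that $E_\ell>\Vm$. Given a barrier level $E_p$, we call $x$ a \emph{string point} if $E_\infty(x)\ge E_p$, and a \emph{wall point} if $\Vm<E_\infty(x)<E_p$. Length and area mean Hausdorff measures in comoving space.

\begin{theorem}\label{T1}
There are absolute constants $\kappa\in(0,1]$ and $M_0>1$ for which the following holds. Let $p$ be a point of the field plane and $\ell$ a ray from $p$ that misses $\Pm$. Let $\Gamma$ be a smooth compact curve in comoving space with
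\[
E(0,x)<E_p\quad\text{for all }x\in\Gamma .
\]
Suppose that one of the following three cases occurs.
\begin{itemize}
\item[(a)] $\Gamma$ is closed, $E_p=\V_*(p)$, and $m(0,\cdot)$ has non-zero winding number around $p$ along $\Gamma$.
\item[(b)] $\Gamma$ is closed, $\V\ge M$ on the disc $|\Phi-p|\le\rho$, where $M\ge M_0\rho^2$, and
\[
E_p=\kappa\rho^2\ln(M/\rho^2).
\]
The field $\Phi(0,\cdot)$ avoids this disc within distance $1$ of $\Gamma$, and has non-zero winding number around $p$ along $\Gamma$.
\item[(c)] $\Gamma$ is an arc and $E_p=\V_*(p)$. Let $\vartheta(t,x)$ be a continuous determination on $[0,\infty)\times\Gamma$ of the angle of $m-p$, measured from $\ell$. At some time $T$ both end points have $E<E_\ell$, and an element of $2\pi\mathbb Z$ lies between their values of $\vartheta$.
\end{itemize}
Then $\Gamma$ contains a wall point, and the set of wall points has positive area. In cases (a) and (c), the wall point can be chosen with $E_\infty\ge E_\ell$. In cases (a) and (b), every disc spanning $\Gamma$ contains a string point, and the set of string points has positive length.

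The hypotheses are stable under $C^2$-small perturbations of the data.
\end{theorem}

In cases (a) and (b), therefore, a string threads $\Gamma$ for all time, and $\Gamma$ always crosses a wall. Case (c) produces a wall with no need for a string.

Case (b) is meant for cores much thinner than the horizon. There the mean field $m$ is too crude, and we use a mean phase instead. Logarithmic barriers between homotopy sectors of Ginzburg--Landau energies, and the splitting of the current used below, are familiar from the work of Almeida and Stern \cite{AS}. Let $B_R$ be the ball $|y|<R$, and identify the field plane with $\mathbb C$. We need two published facts.

\begin{itemize}
\item[(J)] \cite{JS} For $v:B_{3/4}\to\mathbb C$ put $j(v)=\operatorname{Im}(\bar v\,dv)$. Suppose that $\varepsilon\to0$ and
\[
\int_{B_{3/4}}|\nabla v_\varepsilon|^2+\varepsilon^{-2}(1-|v_\varepsilon|^2)^2=o(|\ln\varepsilon|).
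\]
Then $dj(v_\varepsilon)\to0$ in the dual of $C_c^{0,\gamma}(B_{3/4})$ for every $\gamma\in(0,1]$. This is the Jacobian compactness theorem together with its bound on the mass of the limit.
\item[(P)] \cite{CM} On $B_{1/2}$ there are linear operators $R_1$ on 1-forms and $R_2$ on 2-forms with $j=dR_1j+R_2\,dj$. They are bounded from $W^{k,q}$ to $W^{k+1,q}$ for all integers $k$ and $1<q<\infty$.
\end{itemize}

Fix a smooth map $N:\mathbb C\to\mathbb C$ with $|N|\le1$ and $N(z)=z/|z|$ for $|z|\ge1$. Define
\begin{equation}\label{phase}
v=N\Bigl(\frac{U-p}{\rho}\Bigr),\qquad \alpha=R_1j(v),\qquad
\Psi[U]=\frac1{|B_{1/2}|}\int_{B_{1/2}}ve^{-i\alpha}.
\end{equation}
The functional $\Psi$ is continuous on $H^1(B_{1/2})$. If $U$ is smooth and avoids the disc $|\Phi-p|\le\rho$, then $dj=0$ and $ve^{-i\alpha}$ is constant, so $|\Psi|=1$. If such a $U$ is constant, then $\Psi=(U-p)/|U-p|$.

\begin{lemma}\label{L3}
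There are absolute constants $\kappa\in(0,1]$ and $M_0>1$ with the following property. If $\V\ge M\ge M_0\rho^2$ on $|\Phi-p|\le\rho$ and $\Psi[U]=0$, then $E\ge\kappa\rho^2\ln(M/\rho^2)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of potentials and states with $\Psi=0$, $\varepsilon=\rho/\sqrt M\to0$ and $E/\rho^2=o(|\ln\varepsilon|)$. Let $S$ be the set where $|U-p|\le\rho$. Since $\V\ge M$ on $S$, and $A\ge\frac7{16}I$ on $B_{3/4}$,
\[
|S|\le C\varepsilon^2E/\rho^2,\qquad \int_{B_{3/4}}|\nabla v|^2\le CE/\rho^2 .
\]
As $|v|=1$ outside $S$, fact (J) applies. The space $W_0^{1,4}(B_{1/2})$ embeds in $C_c^{0,1/4}(B_{3/4})$, so $dj\to0$ in $W^{-1,4/3}(B_{1/2})$. By (P), $j-d\alpha=R_2\,dj\to0$ in $L^{4/3}(B_{1/2})$.

For $f=ve^{-i\alpha}$ we have
\[
df=e^{-i\alpha}\bigl[(dv-ivj)+iv(j-d\alpha)\bigr].
\]
The term $dv-ivj$ vanishes outside $S$ and is at most $2|\nabla v|$ on $S$. By the Cauchy--Schwarz inequality its $L^1$ norm is at most $C\varepsilon E/\rho^2$, which tends to zero. Hence $df\to0$ in $L^1(B_{1/2})$. The mean of $f$ is $\Psi=0$, so Poincar\'e's inequality gives $f\to0$ in $L^1(B_{1/2})$. This is impossible, because $|f|=1$ outside $S$ and $|S|\to0$.
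\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $\psi(t,x)=m(t,x)-p$ in cases (a) and (c), and $\psi(t,x)=\Psi[U(t,\cdot)]$ in case (b). The function $\psi$ is continuous. By Lemmas~\ref{L1} and~\ref{L3},
\begin{equation}\label{zero}
\psi(t,x)=0\quad\Longrightarrow\quad E(t,x)\ge E_p .
\end{equation}
Since $E$ does not increase, $E<E_p$ and $\psi\ne0$ on $[0,\infty)\times\Gamma$. In particular, the angle in (c) is well defined.

We use the following observation repeatedly. Let $K$ be compact, and suppose that for every large $t$ some point of $K$ has $E(t,x)\ge c$. The sets $\{x\in K:E(t,x)\ge c\}$ are then non-empty, compact and nested. Hence some point of $K$ has $E_\infty\ge c$.

\emph{Strings.} The winding number of $\psi(0,\cdot)$ along $\Gamma$ is non-zero. In case (a) this is assumed. In case (b) it follows from the homotopy $\Psi[\Phi(0,x+sy)]$, $0\le s\le1$, which has modulus one and equals $(\Phi-p)/|\Phi-p|$ at $s=0$. The winding number is conserved, because $\psi\ne0$ on $\Gamma$. So at every time $\psi$ vanishes somewhere on any given spanning disc. By \eqref{zero} and the observation, this disc contains a string point.

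\emph{Walls.} In case (a), the conserved winding forces $m(t,x)\in\ell$ for some $x\in\Gamma$ at every time. In case (c), Lemma~\ref{L1} keeps $m$ off $\ell$ at the end points for $t\ge T$. The same element of $2\pi\mathbb Z$ therefore stays between their angles, and again $m(t,x)\in\ell$ for some $x\in\Gamma$. At such a point $E\ge E_\ell$, and the observation applies.

In case (b) we have $\Vm<E_p\le M$, so $\Pm$ lies outside the disc and $|\Psi[\Pm]|=1$. Along any sequence of states with $E\to\Vm$, the gradient term in \eqref{energy} tends to zero, and $m\to\Pm$ by Lemma~\ref{L1}. With \eqref{poincare}, this gives $U\to\Pm$ in $H^1(B_{1/2})$. Hence there is $c>\Vm$ such that $E<c$ implies $\operatorname{Re}(\psi/\Psi[\Pm])>0$. The conserved winding prevents this inequality from holding on all of $\Gamma$. So at every time some point of $\Gamma$ has $E\ge c$, and the observation applies. In all three cases $E_\infty<E_p$ on $\Gamma$, so the point found is a wall point.

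\emph{Length and area.} The hypotheses are strict inequalities and homotopy conditions on compact sets. They survive small perturbations of the data, and small translations $\Gamma+z$. Let $W$ be the set of wall points. The image of $W\times[0,1]$ under the Lipschitz map $(x,s)\mapsto x-\Gamma(s)$ then contains all small $z$. If $W$ had zero area, the product would have zero three-dimensional measure, and so would its image. The same argument, with a Lipschitz spanning disc in place of $\Gamma$, shows that the string points have positive length.
\end{proof}

Suppose that $\nabla^2\V\ge-4$ everywhere and that $p$ is a non-degenerate local maximum. The bracket in \eqref{envelope} is then convex, so $\V_*(p)=\V(p)$, and the barrier in (a) is the full height of the peak. It cannot be raised. Indeed, the data $p+\delta(x_1,x_2)$ at rest satisfy (a) on a suitable circle for all small $\delta$, and have $E\le\V(p)+\delta^2$ on the flat disc inside it. The curvature $-4H^2$ is the one that corresponds to the critical defect thickness of Basu and Vilenkin \cite{BV}.

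We now turn to the potentials \eqref{gauss} and \eqref{ridge}, with $p=(-5,0)$ and $E_p=(\V_w)_*(p)$.

\begin{theorem}\label{T2}
There is $w_0>0$ such that the following holds for $\V_w$, $0\le w<w_0$.
\begin{itemize}
\item[(i)] The data \eqref{data} with $\mathcal R_0=1$, $\varphi_1=-8$ produce a permanent wall of positive area. For $w=0$ they produce no string.
\item[(ii)] The data \eqref{data} with $\mathcal R_0=1$, $\varphi_1=-5$ produce a permanent string of positive length, with $E_\infty\ge2$, and a permanent wall of positive area.
\item[(iii)] For $w>0$, the vacuum is the only critical point of $\V_w$. Consequently, for any data, the set of permanent defects has zero volume.
\item[(iv)] In flat space there is a static planar wall with the vacuum on both sides. It locally minimizes the energy per unit area and has no exponentially growing linear modes.
\end{itemize}
The walls and the string in (i) and (ii) also form for all $C^2$-close data, without any symmetry.
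\end{theorem}

\begin{proof}
\emph{Preliminaries.} Let $\ell=\{\varphi\le-5,\ \chi=0\}$. Since $\V_w\ge\V_0$, for all $w$ we have
\[
E_p\ge\min_{s\ge0}(2e^{-s}+2s)=2,\qquad
E_\ell\ge\min_{z\in\ell}\frac{0.01\,|z|^2}{2.005}>0.12 .
\]
The second bound keeps only the quadratic part of $\V_0$. On the other hand, $\Vm\le2e^{-25}$.

With $q=0.01-4G$,
\begin{equation}\label{derivs}
\partial_\chi\V_0=q\chi,\qquad \partial_\varphi\V_0=q\varphi-20G=0.01\varphi-4(\varphi+5)G .
\end{equation}
So the critical points of $\V_0$ have $\chi=0$ and $q\varphi=20G>0$. By analyticity there are finitely many. Those with $\varphi<0$ have $q<0$, and hence $\V_0>0.005$. On the half-axis $\varphi>0$ the potential is strictly convex. Thus exactly one critical point lies there, and it is the unique global minimum of every $\V_w$.

The initial field $\chi$ vanishes only on the plane $x_2=0$. Therefore the ridge contributes to $E(0,x)$ an amount that tends to zero as $w\to0$, uniformly for $x$ in a compact set. This is also uniform on the whole $x_2$-axis, because $|\chi|>0.4$ in the unit balls around its points with $|x_2|\ge2$.

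\emph{Proof of (i).} Put $s=1/r$ and use $1/\cosh s\le2e^{-s}$. The data satisfy
\[
|\nabla\Phi|^2\le(2s^2e^{-s})^2+(2se^{-s})^2\le64e^{-4}+4e^{-2}<1.72,
\]
and $\V_0(\Phi)\le0.405+2e^{-4}<0.45$. For $w=0$ this gives $E(0,x)<1.31$ everywhere, so there are no string points. For small $w$ we still have $E(0,x)<2$ on the $x_2$-axis.

Consider the homogeneous solution for $\V_0$ that starts at rest from $(-8,1)$. Its energy is dissipated, so it converges to a critical point, with velocity tending to zero. By \eqref{derivs}, $\ddot\chi+3\dot\chi+q\chi=0$ with $q\le0.01$. Then $\zeta=e^{3t/2}\chi$ satisfies
\[
\ddot\zeta=(\tfrac94-q)\zeta,\qquad \zeta(0)=1,\qquad \dot\zeta(0)=\tfrac32 .
\]
Hence $\zeta$ and $\dot\zeta$ stay positive, and so do $\chi$ and $\dot\chi+3\chi$. If the limit had $q<0$, then $(\dot\chi+3\chi)^{\textstyle\cdot}=-q\chi$ would eventually be positive, and $\dot\chi+3\chi$ could not tend to zero. So the limit is the vacuum.

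Choose $T$ at which this solution has energy below $0.12$. Take $w_0<\min_{[0,T]}\chi$, so that on $[0,T]$ it also solves the equation for $\V_w$. The solution from $(-8,-1)$ is its mirror image.

Let $\Gamma$ be the segment of the $x_2$-axis with $|x_2|\le Y$. As $Y\to\infty$, the data in the unit balls around its end points converge smoothly to the constants $(-8,\pm1)$. By continuous dependence, for large $Y$ both end points have $E(T,\cdot)<0.12$. Moreover, $m$ at the two end points stays in opposite half-planes $\chi\gtrless0$ during $[0,T]$. Initially $m$ has $\varphi<-5$ on all of $\Gamma$, so we may take $|\vartheta(0,\cdot)|<\pi/2$. At time $T$ the end points then have angles in $(0,\pi)$ and in $(-\pi,0)$. Theorem~\ref{T1}(c) applies.

\emph{Proof of (ii).} Let $\Gamma$ be the circle $r=Y$, $x_3=0$. As $Y\to\infty$, the gradient energy on $\Gamma$ tends to zero, and $m(0,\cdot)$ approaches a single turn along the unit circle about $p$. On that circle $\V_0\le0.18+2/e<0.92$. Fix a large $Y$, and then take $w$ small. We get $E(0,\cdot)<2$ on $\Gamma$, and Theorem~\ref{T1}(a) applies.

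\emph{Proof of (iii).} For $\varphi>0$ we have $\V_w=\V_0$. For $-5\le\varphi\le0$, equation \eqref{derivs} gives $\partial_\varphi\V_w\le\partial_\varphi\V_0<0$.

Suppose there is a critical point with $\varphi<-5$. Since $h'\le0$, it has $\partial_\varphi\V_0\ge0$, so $q<0$ by \eqref{derivs}. Then
\[
\chi\,\partial_\chi\V_w=q\chi^2+h\,\frac{\chi}{w}\,\eta'\Bigl(\frac\chi w\Bigr)
\]
is negative unless $\chi=0$. On the axis, with $s=|\varphi+5|$,
\[
\partial_\varphi\V_w=0.01\varphi+4se^{-s^2}+h'(\varphi).
\]
For $s\le3$ this is negative, because $4se^{-s^2}<2$ and $h'\le-2$. For $s\ge3$ it is negative, because $4se^{-s^2}<0.002$ and $0.01\varphi\le-0.08$. So no such point exists. The claim about the volume follows from Lemma~\ref{L2}.

\emph{Proof of (iv).} We use the Jacobi-metric method for connecting orbits \cite{metric}. Put $W_w=\V_w-\Vm$, and let $(s,\beta)$ be polar coordinates about $p$. For $1.35\le s\le1.45$,
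\begin{equation}\label{neck}
\frac1s\,\partial_s(s^2W_0)\le0.005(50+30s+4s^2)-4(s^2-1)e^{-s^2}<0.51-0.53<0 .
\end{equation}
Call a loop admissible if it is based at $\Pm$, stays in $s\ge1.35$, and has non-zero winding number around $p$. Let $\sigma_w$ be the infimum of the length $L_w=\int\sqrt{2W_w}\,|d\Phi|$ over admissible loops.

The Jacobi metric degenerates only at $\Pm$. It is proper and induces the usual topology, so a minimizer exists by the Arzel\`a--Ascoli theorem and lower semicontinuity of length. The minimizer meets $\Pm$ only at its ends, since otherwise it would contain a shorter admissible loop.

Take an admissible loop with $L_0\le\sigma_0+1$ that touches $s=1.35$. For its part inside the annulus $1.35\le s\le1.45$, put
\[
a=\int\sqrt{2W_0}\,s\,|d\beta|,\qquad b=\int\sqrt{2W_0}\,|ds| .
\]
This part has length at least $\sqrt{a^2+b^2}$. Here $a\le\sigma_0+1$, and $b$ has a fixed positive lower bound because the loop crosses the annulus. Project this part radially onto $s=1.45$. The loop stays admissible, and by \eqref{neck} the new part has length at most $a$. Hence there is $\delta>0$ such that every admissible loop touching $s=1.35$ has $L_0\ge\sigma_0+\delta$.

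The minimizer for $w=0$ therefore avoids this circle. It is an analytic geodesic, not contained in $\chi=0$, so it meets that axis at isolated parameter values. By dominated convergence, its $L_w$-length tends to $\sigma_0$ as $w\to0$. For small $w$, the minimizer of $L_w$ thus has $L_0\le\sigma_w<\sigma_0+\delta$, and it avoids the circle too.

Parametrize it as $Q(x_1)$ with $|Q'|^2=2W_w(Q)$. By Maupertuis' principle, $Q''=\nabla\V_w(Q)$. The parameter runs over the whole line, because $W_w\le C|\Phi-\Pm|^2$ near the vacuum. Thus $Q(\pm\infty)=\Pm$ and $\int\frac12|Q'|^2+W_w=\sigma_w$.

Every uniformly close profile with the same limits is admissible. Its energy is at least its length, and so at least $\sigma_w$. Hence the operator $-\partial_{x_1}^2+\nabla^2\V_w(Q)$ is non-negative. A transverse wave number $k$ only adds $k^2$, so no linear mode grows exponentially.
\end{proof}

For $w>0$ the defects have positive length or area but zero volume. They cannot be inflating regions resting at a hilltop, since the potential has none.

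Finally, consider the tilted Mexican hat \eqref{hat} with $p=0$. The simulation in \cite{KM} has $g=1$, $\lambda=0.1$, $\Lambda=5\cdot10^{-13}$, $\mathcal R_0=0.9$ and $\varphi_1=0$. Here
\[
\V_*(0)\ge\min_{s\ge0}\bigl[0.1(s-\tfrac12)^2+2s\bigr]=0.025 .
\]
On a large circle, $E(0,x)\le0.1\cdot0.31^2+2\Lambda^4+o(1)<0.01$. Theorem~\ref{T1}(a) gives a permanent string. It also gives a permanent wall, which was too faint to be seen in that simulation.

Case (b) extends this to thin solitons. Take $\rho=g/2$ and $M=\lambda g^4/16$. Let the data be a vortex at rest, with $\Phi=(g/\sqrt2)e^{i\theta}$ outside a core of radius $(\lambda g^2)^{-1/2}$. On a large circle, $E(0,x)\le2\Lambda^4+o(1)$. Introduce the masses $m_a^2=2\Lambda^4/g^2$ and $m_r^2=4\lambda g^2$, and restore $H$. The string and its wall are then permanent whenever
\begin{equation}\label{thin}
m_r^2\ge16M_0H^2\qquad\text{and}\qquad m_a^2<\frac\kappa4H^2\ln\frac{m_r^2}{16H^2}.
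\end{equation}
Any ratio $m_a/H$ is allowed if the radial mode is heavy enough. With the standard core profile, these data have $E(0,x)\le Cg^2\ln(\lambda g^2)+2\Lambda^4$ everywhere. So the barrier in (b) is optimal up to a constant factor.

\section{Conclusion}

We have proved that fields with a single vacuum form permanent domain walls and strings in (3+1) de Sitter space-time, for open sets of large initial data. These sets contain all three configurations simulated in \cite{KM}. The criterion requires only a hill in the potential, and the hill need contain no critical point. The absence of saddle points therefore does not guarantee that a multi-field model is free of solitons.

The results are classical, with constant $H$ and no back-reaction on the metric. The constants $\kappa$, $M_0$ and $w_0$ are not computed, and the defect sets are not shown to be smooth. For the epoch after inflation we have proved only the existence and linear stability of the flat wall. The nonlinear evolution in the radiation era, which decides the abundance of primordial black holes, remains open.

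\end{document}
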